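# Dotsenko–Fateev Integrals and Jack Series for Multiple SLE$_\kappa$ Partition Functions with Arbitrary Real Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rainbow partition function of multiple SLE$_\kappa$ belongs to a continuous family, in which the $j$-th curve is replaced by a band of real valence $m_j>0$ bounded by an SLE$_\kappa(2m_j-2)$ curve. For generic valences the marked points carry no null-state equations, so the usual route to explicit formulas is closed.

We compute these partition functions. If $\beta=4/\kappa=p/q\ge1$ is rational, then for any number $N$ of bands and all valences they are Dotsenko–Fateev integrals of dimension $(N-1)(p+q-2)$. By continuity this determines them for every $\kappa\in(0,4]$. For two bands and every $\kappa\in(0,4]$ we also obtain a Newton series of Jack hypergeometric functions. It gives the law of the boundary Poisson kernel in the complement of SLE$_\kappa(\rho)$ for every $\rho>-2$.

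The proof attaches to each band a neutral cloud of screening charges of both types. Neutrality bounds the resulting SLE martingale, and a cancellation among roots of unity gives Möbius invariance.

## 1 Introduction

A multiple SLE$_\kappa$ is specified by a partition function, and its extremal laws correspond to the pure partition functions, one for each link pattern [BBK05, D07, KP16, PW19]. Each endpoint of a curve contributes a second-order null-state equation. Explicit formulas come from solving these equations, either by Coulomb gas integrals [D06, FK15, FLPW24] or, for three curves, by the trivariate series of Zhan [Z26]. When several curves share an endpoint, equations of higher order take their place [P20, KPS26].

The number of curves in such a bundle need not be an integer. Werner [W04] observed that the outermost of $m$ curves with common endpoints is an SLE$_\kappa(2m-2)$, and that the bundle has boundary weight $m(2m+4-\kappa)/(2\kappa)$. Both make sense for every real $m>0$, and we speak of a *band of valence $m$*. Partition functions of several bands are basic quantities. For two bands they are the moments of the boundary Poisson kernel in the complement of SLE$_\kappa(\rho)$. For $\kappa\in(8/3,4]$ these are connection probabilities for conformal loop ensembles. For $\kappa=8/3$ and any number of bands they are non-intersection probabilities of restriction samples.

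Much less is known about real valences, because there are no null-state equations to solve. The decay exponents were found in [LSW01, W04]. If one of two bands is a single curve, the problem reduces to a hypergeometric equation (see [KL07]). The case $\kappa=4$ is governed by the free field (cf. [LW18]). The closest general result is that of Ang, Holden and Sun [AHS24], who used Liouville theory to solve the problem with *three* marked points, where there is no cross-ratio. To our knowledge, no formula with four or more marked points and generic weights was known for $\kappa\ne4$.

This paper treats the rainbow pattern with any number of bands. Theorem 2.2 gives a finite-dimensional integral for all real valences when $\kappa$ is rational. Theorem 2.3 covers all $\kappa\in(0,4]$, and for two bands it gives an explicit series.

The construction rests on an arithmetic fact. Give the two endpoints of a band the two different Coulomb charges that have the same conformal weight. If $4/\kappa=p/q$, their sum is cancelled by $p-1$ screening charges of one type and $q-1$ of the other, whatever the valence. Each band thus becomes a neutral cloud, and the partition function is the average of the interaction between the clouds. The dimension of the integral diverges as $\kappa$ approaches an irrational number. To reach such $\kappa$ with an explicit series, we prove an estimate on Jack series that is uniform in $p$ and $q$.

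Several ingredients are borrowed. Integrals with two types of screening charges are due to Dotsenko and Fateev [DF85], and their vanishing at roots of unity goes back to Felder [F89]. Coulomb gas integrands were used as SLE$_\kappa(\rho)$ martingales in [K06]. We regularize by Hepp's sector decomposition [H66]. The signed measures in Section 5 are modelled on the coherent systems of Olshanski [O03].

We do not treat other link patterns or $\kappa>4$. For irrational $\kappa$ and $N\ge3$ we obtain the partition function only as a limit of explicit integrals.

**Organization of the paper.** Section 2 defines the partition functions and states the results. Section 3 derives the identities satisfied by the integrals. Section 4 identifies the integrals with the partition functions. Section 5 treats irrational $\kappa$ for two bands. Appendix A contains the regularization.

## 2 Partition Functions with Real Weights

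Throughout, $\kappa\in(0,4]$, $\beta=4/\kappa\ge1$, and
$$h(c)=\frac\beta4c^2+\frac{\beta-1}2c,\qquad \lambda(m)=\beta m+\beta-1 .$$
In particular $h(1)=(6-\kappa)/(2\kappa)$.

### 2.1 The cascade definition

For $m>0$, SLE$_\kappa(2m-2)$ with force point $0^-$ is the Loewner chain $g_t$ driven by the process $W$ in
$$dW_t=\sqrt\kappa\,d\mathcal B_t+\frac{2(m-1)}{W_t-O_t}dt,\qquad dO_t=\frac{2\,dt}{O_t-W_t},\qquad W_0=O_0=0,\quad O_t\le W_t. \tag{2.1}$$
It is generated by a continuous transient curve that does not meet $(0,\infty)$ [MS16].

A *configuration* is a tuple $x_1<\dots<x_N<y_N<\dots<y_1$. Band $j$ joins $x_j$ to $y_j$ and has valence $m_j>0$. We define a Möbius invariant function $\Phi_N$ recursively, starting from $\Phi_1=1$.

Normalize $x_1=0$ and $y_1=\infty$, and let $\eta$ be the curve (2.1) with $m=m_1$. Let $D$ be the component of $\mathbb H\setminus\eta$ adjacent to $(0,\infty)$, and let $\psi:D\to\mathbb H$ be conformal with $\psi(\infty)=\infty$. Put
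$$Y_j=\frac{\psi'(x_j)\psi'(y_j)(y_j-x_j)^2}{(\psi(y_j)-\psi(x_j))^2}\in(0,1].$$
This is the ratio of the boundary Poisson kernels of $D$ and $\mathbb H$. Define
$$\Phi_N=\mathbb E\Big[\prod_{j=2}^NY_j^{h(m_j)}\cdot\Phi_{N-1}\big(m_2,\dots,m_N;\psi(x_2),\dots,\psi(y_2)\big)\Big]. \tag{2.2}$$
The partition function is $\mathcal Z=\prod_j|y_j-x_j|^{-2h(m_j)}\,\Phi_N$. For $N=2$ we write $\Phi_2(m_1,m_2;r)$, where
$$r=\frac{(x_2-x_1)(y_1-y_2)}{(y_2-x_1)(y_1-x_2)}\in(0,1).$$

**Remark 2.1.** (i) If all $m_j=1$, then (2.2) is the cascade relation of [PW19], and $\mathcal Z$ is the rainbow pure partition function.

(ii) Let $\kappa=8/3$ and $m_j\ge1$. Take independent restriction samples from $x_j$ to $y_j$ with exponents $h(m_j)$. The boundary of the first sample is $\eta$ [LSW03, Theorem 8.4]. The $j$-th sample stays in $D$ with probability $Y_j^{h(m_j)}$, and is then a restriction sample in $D$. Hence $\Phi_N$ is the probability that the samples are pairwise disjoint.

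(iii) Let $\kappa\in(8/3,4]$. Attach independent one-sided restriction samples with exponents $h(m_1)$ and $h(m_2)$ to the arcs $(y_1,x_1)$ and $(x_2,y_2)$, and take an independent CLE$_\kappa$. The first sample together with the loops that it meets is bounded by $\eta$ [WW13]. Hence $\Phi_2$ is the probability that the two samples are disjoint and no loop meets both.

### 2.2 Clouds and the main theorems

Let $\beta=p/q$ in lowest terms. A *string* from $x$ to $y$ consists of a circular arc or segment $A$ from $x$ to $y$, and a ray $B$ from $y$ to $\infty$. We require that $A$ and $B$ meet only at $y$, at a positive angle. For real $x<y$, the *standard string* consists of the upper semicircle and the downward vertical ray. The standard strings of a configuration are disjoint.

A *cloud* of valence $m$ consists of $x$, $y$, ordered points $v_1,\dots,v_{p-1}$ on $A$, and ordered points $u_1,\dots,u_{q-1}$ on $B$. These points carry the charges
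$$c(x)=m,\qquad c(v_a)=\frac2\beta,\qquad c(y)=\frac2\beta-2-m,\qquad c(u_b)=-2 .$$
The total charge is $2p/\beta-2q=0$. The weight $h(c)$ equals $h(m)$ at $x$ and $y$, and equals $1$ at each $u_b$ and $v_a$.

Let $\omega$ be a continuous branch of $\prod(s-s')^{\beta c(s)c(s')/2}$, the product being over all pairs of points in the cloud. For $x=0$ and $y=1$,
$$\omega=\prod_av_a^m(1-v_a)^{\frac2\beta-2-m}\prod_bu_b^{-\beta m}(u_b-1)^{\beta m+2\beta-2}\cdot\frac{\prod_{a<a'}(v_{a'}-v_a)^{\frac2\beta}\prod_{b<b'}(u_{b'}-u_b)^{2\beta}}{\prod_{a,b}(u_b-v_a)^{2}}.$$
Set $d\nu=\omega\,dv\,du\big/\int\omega\,dv\,du$. The integrals converge for $m$ in the *window*
$$\mathcal W=\{m\in\mathbb C:|\operatorname{Re}\lambda(m)|<1/q\}.$$
Lemma 3.1 continues them meromorphically in $m$ by an explicit change of contour. The continuation is regular outside a discrete set of valences. We call the valences outside this set *generic*.

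For clouds $\mathsf c_j,\mathsf c_k$ on disjoint strings and a point $w$ off the strings, define
$$K_{jk}=\exp\Big(\frac\beta2\sum_{s\in\mathsf c_j,\ s'\in\mathsf c_k}c(s)c(s')\log(s-s')\Big),\qquad E_j(w)^\gamma=\exp\Big(\frac{\beta\gamma}2\sum_{s\in\mathsf c_j}c(s)\log(s-w)\Big).$$
In each formula we use one continuous branch of the logarithm on the strings. By neutrality the choice of branch does not matter.

Put a cloud of valence $m_j$ on the $j$-th standard string. Define
$$G_N=\int\prod_{1\le j<k\le N}K_{jk}\ d\nu_1\cdots d\nu_N,$$
and, for $o\le w<x_2$,
$$F_N(w,o)=\int\prod_{j=2}^NE_j(w)E_j(o)^{m_1-1}\prod_{2\le j<k\le N}K_{jk}\ d\nu_2\cdots d\nu_N .$$

**Theorem 2.2.** *Let $\kappa\in(0,4]$ be rational, let $N\ge1$, and let $m_1,\dots,m_N>0$. Then $\Phi_N=G_N$. If $y_1=\infty$, then $\Phi_N=F_N(x_1,x_1)$. At non-generic valences the right-hand sides are understood as limits from generic valences, and these limits exist.*

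We now drop the rationality assumption. For a partition $\pi$, let $[a]_\pi=\prod_i(a-\beta(i-1))_{\pi_i}$. Let $C_\pi$ be the Jack polynomials with parameter $1/\beta$, normalized by $\sum_{|\pi|=d}C_\pi(\underline r)=(\sum r_i)^d$. In $k$ variables, put
$${}_2F_1(a,b;c;\underline r)=\sum_\pi\frac{[a]_\pi[b]_\pi}{[c]_\pi}\frac{C_\pi(\underline r)}{|\pi|!}.$$
Define $a_0=1$ and, for $k\ge1$,
$$a_k(n;r)=\prod_{i=1}^k\frac{\Gamma(\beta i)\,\Gamma(\beta(n+i+1)-1)}{\Gamma(\beta(n+i))\,\Gamma(\beta(i+1)-1)}\cdot{}_2F_1\big(1-\beta,\beta n;\beta(n+k);\underbrace{r,\dots,r}_k\big).$$
Let $\Delta_k(n;r)=\sum_{l=0}^k(-1)^{k-l}\binom kla_l(n;r)$.

**Theorem 2.3.** *Let $\kappa\in(0,4]$.*

*(i) For $\kappa<4$, $\Phi_N$ is jointly continuous in $\kappa$, the valences and the configuration. In particular, for irrational $\kappa$ it is the limit of the integrals in Theorem 2.2 along any rational approximation.*

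*(ii) $\Phi_2(m,n;r)=\Phi_2(n,m;r)$ for all $m,n>0$.*

*(iii) If $n>0$ and $m>\lambda(n)^2/(2\beta)$, then*
$$\Phi_2(m,n;r)=r^{\beta mn/2}\sum_{k=0}^\infty\binom mk\Delta_k(n;r), \tag{2.3}$$
*and the series converges absolutely. If $\kappa$ is rational, this holds for all $m,n>0$.*

**Corollary 2.4.** *Let $\kappa\in(0,4]$, $\rho>-2$ and $m=1+\rho/2$. Let $Y$ be the Poisson kernel ratio of SLE$_\kappa(\rho)$ at two points $0<x<y$, and let $r=x/y$. Then for every $n>\lambda(m)^2/(2\beta)$,*
$$\mathbb E\big[Y^{h(n)}\big]=r^{\beta mn/2}\sum_{k=0}^\infty\binom nk\Delta_k(m;r).$$
*These moments determine the law of $Y$, and hence $\Phi_2$ at all valences.*

*Proof.* Combine (ii) and (iii). Since $Y\in(0,1]$, the function $\gamma\mapsto\mathbb E[Y^\gamma]$ is analytic for $\operatorname{Re}\gamma>0$ and determines the law. ∎

**Example 2.5.** For $\kappa=4$ there are no screening charges, and $\Phi_2=r^{mn/2}$. For $\kappa=2$ each cloud has one variable, and Euler's integral gives
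$$\Phi_2(m,n;r)=r^{mn}\,{}_2F_1(-m,-n;1;1-r).$$
At $m=n=1$ this is Fomin's $r(2-r)$. For any $\kappa$, the value $r^{\beta/2}a_1(1;r)$ is the classical two-curve function.

## 3 Identities for the Cloud Integrals

In this section $\beta=p/q>1$. For $\beta=1$ there is nothing to integrate, each $K_{jk}$ is a power of a cross-ratio, and the propositions below follow directly.

### 3.1 Convergence and deformation

Let $i$ of the $u$'s and $j$ of the $v$'s approach $y$ at a common rate. The scaling degree of $\omega\,dv\,du$ is then
$$e_{ij}=\frac{d\,(d+\lambda(m))}{\beta},\qquad d=i\beta-j. \tag{3.1}$$
If $0\le i\le q-1$, $0\le j\le p$ and $(i,j)\ne(0,0)$, then $|d|\ge1/q$. Hence $\operatorname{Re}e_{ij}>0$ for $m\in\mathcal W$. The extra value $j=p$ will be needed in Proposition 3.4. Also $\operatorname{Re}m>-1$ in $\mathcal W$, so there is no divergence at $x$.

Near infinity we use $|u-u'|\le(1+|u|)(1+|u'|)$. By neutrality, each distant $u$ then receives a factor $O(|u|^{-2\beta})$ from its own cloud and a bounded factor from every other cloud. In particular $K_{jk}$ is bounded, locally uniformly in the complex valences and in the strings, as long as the strings stay at positive distance.

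**Lemma 3.1.** *Fix a string from $0$ to $1$ and a small $\varepsilon>0$. For $m\in\mathcal W$, $\omega$ is integrable. There are finite complex measures $\mu_m^\varepsilon$, meromorphic in $\operatorname{Re}m>-1$, with the following properties.*

*(a) On their support, each variable lies on its contour or within distance $\varepsilon$ of $1$.*

*(b) For $m\in\mathcal W$ we have $\int f\,d\mu^\varepsilon_m=\int f\omega$, whenever $f$ is bounded, continuous, and holomorphic in the variables lying within distance $\varepsilon$ of $1$.*

The proof is in Appendix A. We carry these measures to other endpoints by affine maps. After normalization, each $\nu_j$ is therefore represented by a finite complex measure of total mass one. An identity proved for valences in $\mathcal W$ extends to generic valences by analytic continuation.

Let $\Omega$ be the product of the $\omega_j$ and the $K_{jk}$. We also allow factors $\prod_jE_j(o)^{\gamma_o}$ for finitely many fixed points $o$ off the strings, with real exponents satisfying $\sum_o\gamma_o\ge0$.

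**Lemma 3.2.** *Let the valences of the clouds lie in $\mathcal W$. Let the strings move smoothly with a parameter $\tau$, staying at positive distance from each other. Suppose that at a given $\tau$ the endpoints have velocities $\xi(x_j),\xi(y_j)$, where $\xi$ is a rational function with no poles on the strings and $\xi(t)=O(|t|^2)$ at infinity. Then*
$$\frac d{d\tau}\int\Omega=\int\Big(\sum_s\xi(s)\partial_s+\sum_t\xi'(t)\Big)\Omega .$$
*Here $s$ runs over all cloud points and $t$ over the integration variables.*

*Proof.* Parametrize the contours smoothly in $\tau$, and let $\dot t=O(1+|t|)$ be the velocity of the contour at $t$. We may differentiate under the integral sign. Indeed, the quotients $(\dot s-\dot s')/(s-s')$ are bounded except for two $u$'s on different rays, and for those $|u-u'|^{2\beta-1}(|u|+|u'|)$ obeys the bound used above for $|u-u'|^{2\beta}$.

The two sides then differ by $\sum_t\int\partial_t(\zeta(t)\Omega)$, where $\zeta=\xi-\dot t$ and $\partial_t$ is the derivative along the contour. The function $\zeta$ is locally Lipschitz, vanishes at $x_j$ and $y_j$, and is $O(|t|^2)$ at infinity. Each term is therefore absolutely integrable: the degrees (3.1) are not lowered, one positive exponent between two variables is lowered by at most one, and the decay at infinity is at least $|u|^{1-2\beta}$.

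Integrate first in $t$. The boundary value at a neighbouring variable vanishes because the exponent there is positive. At $x_j$ and $y_j$ it vanishes because $\zeta$ does and the exponent has real part greater than $-1$. At infinity it vanishes because $\beta>1$. ∎

Taking $\xi=0$ shows that the integrals are unchanged when the strings are deformed with fixed endpoints. On the *real string* $[0,1]\cup[1,\infty)$, $\omega$ is positive for real $m\in\mathcal W$. So the normalizing integral is a nonzero meromorphic function $C(m)$. By scaling, for general endpoints
$$\int\omega=C(m)(y-x)^{-2h(m)}. \tag{3.2}$$

### 3.2 The martingale equation

**Proposition 3.3.** *Let $w,o_1,\dots,o_l$ be distinct real points to the left of some standard strings with generic valences. Let $\gamma_i$ be real with $1+\sum\gamma_i\ge0$, and put*
$$F=\int\prod_j\Big(E_j(w)\prod_iE_j(o_i)^{\gamma_i}\Big)\prod_{j<k}K_{jk}\prod_jd\nu_j .$$
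*Then*
$$\Big[\frac\kappa2\partial_w^2+\sum_i\frac{2\gamma_i\partial_w-2\partial_{o_i}}{w-o_i}+\sum_j\Big(\frac{2\partial_{x_j}}{x_j-w}+\frac{2\partial_{y_j}}{y_j-w}-2h(m_j)\Big(\frac1{x_j-w}-\frac1{y_j-w}\Big)^2\Big)\Big]F=0 .$$

*Proof.* The integrand satisfies
$$\Big[\frac\kappa2\partial_w^2+\sum_i\frac{2\gamma_i\partial_w-2\partial_{o_i}}{w-o_i}+\sum_s\Big(\frac{2\partial_s}{s-w}-\frac{2h(c(s))}{(s-w)^2}\Big)\Big]\Omega=0 .$$
To check this, divide by $\Omega$. The terms containing two different points cancel by partial fractions. The coefficient of $(s-w)^{-2}$ is $\frac\beta2c^2+(\beta-1)c-2h(c)=0$.

Integration variables have weight $1$. So Lemma 3.2 with $\xi(t)=2/(t-w)$ gives the same equation for $\int\Omega$, with $s$ running only over the $x_j$ and $y_j$. Dividing by (3.2) gives the claim in the window. The derivatives involved can be taken under the regularized integrals, so they are meromorphic in the valences. The claim follows for generic valences. ∎

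### 3.3 Möbius invariance

The rays single out the point $\infty$, so the invariance of $G_N$ is not apparent from its definition.

**Proposition 3.4.** *Let the valences be generic.*

*(i) $G_N$ is invariant under Möbius maps of $\mathbb H$ that preserve the order of the marked points.*

*(ii) Suppose the valences are real and $x_N<0<y_N$. Then $G_N$ is the complex conjugate of the function $G_N$ with valences $(m_N,\dots,m_1)$ at the configuration $1/x_N<\dots<1/x_1<1/y_1<\dots<1/y_N$.*

*Proof.* We work in the window, with arbitrary strings at positive distance from each other and with no points $o$. Put $\mathsf d=\sum_sc(s)s$. By neutrality,
$$\sum_s\big(\xi(s)\partial_s+h(c(s))\xi'(s)\big)\Omega=\begin{cases}0,&\xi=1\text{ or }\xi=t,\\(\beta-1)\,\mathsf d\,\Omega,&\xi=t^2.\end{cases} \tag{3.3}$$
We claim that $\int\mathsf d\,\Omega=0$.

Consider $R(t)=\prod_s(t-s)^{c(s)}$. The exponents on each arc $A_j$ sum to the integer $2q-2$. So $R$ is single-valued off the arcs, with double poles at the $u$'s. At infinity $R(t)=1-\mathsf d/t+O(t^{-2})$. Its singularities on the arcs are integrable. By the residue theorem,
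$$-\mathsf d=\frac1{2\pi\mathrm i}\sum_j\oint_{A_j}R(t)\,dt+\sum_u\operatorname{Res}_uR. \tag{3.4}$$
We multiply by $\Omega$ and integrate each term.

*The arcs.* Fix one side of $A_j$. The product $R(t)\Omega$ is the integrand in which $t$ is an additional variable of type $v$. It is absolutely integrable, by (3.1) with up to $p$ variables $v$. There are $p$ possible positions of $t$ among the ordered $v$'s. Each position gives the same integral over $p$ ordered variables, up to a phase. Moving $t$ past one $v$ multiplies that phase by $\exp(\pm2\pi\mathrm iq/p)$, with the sign determined by the side. This is a primitive $p$-th root of unity and $p\ge2$, so the $p$ contributions sum to zero.

*The residues.* Put $R_u(t)=(t-u)^2R(t)$ and $\Omega^u=R_u(u)\Omega$. Thus $\Omega^u$ is the integrand in which the charge at $u$ is changed to $2/\beta-2$. Comparing logarithmic derivatives gives
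$$\Omega\operatorname{Res}_uR=\frac{1}{1-\beta}\,\partial_u\Omega^u .$$
This is absolutely integrable. The degrees at $y$ are at least $e_{i,j+1}$ for groups containing $u$, and equal $e_{ij}$ for the other groups. The exponent between $u$ and another variable on its ray is at least $2\beta-3>-1$. After integration of the other variables, the decay in $u$ is $O(|u|^{1-2\beta})$.

Now integrate first in $u$. The function $\Omega^u$ vanishes at a neighbouring variable with exponent $2\beta-2$, at $y$ with exponent $e_{11}$, and at infinity like $|u|^{2-2\beta}$. So the integral is zero, and the claim follows from (3.4).

By (3.2), (3.3) and Lemma 3.2, the integral $\int\prod K_{jk}\prod d\nu_j$ is constant whenever the endpoints move along a smooth path of complex Möbius maps and the strings follow smoothly. This proves (i), since the maps in (i) are connected to the identity through maps of the same kind.

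For (ii), use the path
$$\varphi_\tau(t)=\frac{t\cos\tau-\mathrm i\sin\tau}{\cos\tau-\mathrm it\sin\tau},\qquad0\le\tau\le\pi/2 .$$
Its pole $-\mathrm i\cot\tau$ moves from $\infty$ to $0$ through the lower half-plane. As the $j$-th string take the image of the $j$-th upper semicircle, followed by the image of the hyperbolic geodesic in the lower half-plane from $y_j$ to the pole. The latter image is a ray normal to $\varphi_\tau(\mathbb R)$, so these strings are at positive distance from each other. At $\tau=\pi/2$ we have $\varphi_\tau(t)=1/t$. The strings are then the complex conjugates of the standard strings of the configuration in (ii). This proves (ii) for real valences in the window, and analytic continuation gives the general case. ∎

## 4 Probabilistic Identification

### 4.1 A uniform bound

Let $x_*$ be the leftmost point of a configuration, and let $\delta\in(0,1)$. Call the configuration *$\delta$-regular* if
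$$y_j-s\ge\delta(y_j-x_*)\quad\text{for every }j\text{ and every marked point }s<y_j.$$
No condition is imposed on the distances between the $x_j$. For such configurations we represent the $\nu_j$ by Lemma 3.1 with $\varepsilon=\delta/4$.

**Lemma 4.1.** *Let $\beta$ be rational, the valences positive, and the configuration $\delta$-regular. Let $o\le w<x_*$ and $m>0$. On the support of the measures,*
$$|K_{jk}|\le C,\qquad|E_j(w)E_j(o)^{m-1}|\le C,$$
*where $C$ depends only on $\beta$, $\delta$, $m$ and the valences.*

*Proof.* Translate so that $x_*=0$. In cloud $j$, the points $x_j,v_a$ have positive charge and the points $y_j,u_b$ have negative charge. Put $\|s\|=\min(|s|,y_j)$ for the former and $\|s\|=\max(|s|,y_j)$ for the latter. Then $\|s\|\asymp|s|$. Let
$$Q_j(\varrho)=\sum_{s\in\mathsf c_j,\ \|s\|\le\varrho}c(s).$$
For $\varrho<y_j$ this sum contains only positive charges. For $\varrho\ge y_j$ it contains all the positive charges of a neutral cloud. Hence $Q_j\ge0$.

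Let $s\in\mathsf c_j$ have positive charge and $s'\in\mathsf c_k$ negative charge, with $j\ne k$. We claim that $|s-s'|\gtrsim\max(|s|,|s'|)$. By the triangle inequality it is enough to prove this with the minimum. There are two cases.

- If $s\in A_j$, then $|s-y_k|\ge\delta y_k$. Also $s$ lies in the closed upper half-plane, while $s'$ lies on the downward ray from $y_k$ or within $\delta y_k/4$ of $y_k$. Hence $|s-s'|\gtrsim|s'|$.
- If $s$ lies within $\delta y_j/4$ of $y_j$, then the real parts of $s$ and $s'$ differ by at least $\frac\delta2\max(y_j,y_k)\gtrsim|s|$.

Pairs with charges of the same sign have positive exponents, and for them $|s-s'|\le2\max(|s|,|s'|)$. Therefore
$$\log|K_{jk}|\le C+\frac\beta2\sum_{s,s'}c(s)c(s')\log\max(\|s\|,\|s'\|)=C-\frac\beta2\int_0^\infty Q_j(\varrho)Q_k(\varrho)\frac{d\varrho}\varrho\le C .$$
The equality uses neutrality.

All cloud points have nonnegative real part, so $|s-w|\asymp\max(|s|,|w|)$, and likewise for $o$. The same computation then bounds $E_j(w)E_j(o)^{m-1}$, with $Q_k(\varrho)$ replaced by $\mathbf 1_{|w|\le\varrho}+(m-1)\mathbf 1_{|o|\le\varrho}$. This function is nonnegative because $|w|\le|o|$. ∎

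### 4.2 The Loewner flow and continuity

In this subsection $\kappa$ need not be rational. Run (2.1) with $m=m_1$, and write $x=x_2$, $y=y_2$. Put
$$\tilde g_t=\frac{g_t-g_t(x)}{g_t(y)-g_t(x)},$$
and let $Y_j(t)$ be defined as $Y_j$ with $g_t$ in place of $\psi$. The Loewner equation gives, for $s>0$,
$$d\log g_t'(s)=\frac{-2\,dt}{(g_t(s)-W_t)^2},\qquad d\log Y_j(t)=-2\Big(\frac1{g_t(x_j)-W_t}-\frac1{g_t(y_j)-W_t}\Big)^2dt. \tag{4.1}$$
In particular $Y_j(t)\le1$, and $g_t$ is convex on $(0,\infty)$. By convexity, if bands $2,\dots,N$ form a $\delta$-regular configuration at time $0$, then their images under $g_t$ do so at all times.

By transience and the Carathéodory kernel theorem, $\tilde g_t$ converges near $[x,y]$ to a conformal map from $D$ onto $\mathbb H$, extended by reflection. Hence $Y_j(t)\to Y_j$. We also have
$$\frac{g_t(x)-W_t}{g_t(y)-g_t(x)}\to\infty. \tag{4.2}$$
To see this we use extremal length, as in [Z26, Section 2.2]. A path in the slit domain from $[x,y]$ to $g_t^{-1}((-\infty,W_t])$ must meet $\eta[t,\infty)$. It therefore crosses the semi-annulus $y<|z|<\inf_{t'\ge t}|\eta(t')|$, whose modulus tends to infinity. So the extremal distance between $[g_t(x),g_t(y)]$ and $(-\infty,W_t]$ tends to infinity, which is (4.2).

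*Proof of Theorem 2.3 (i).* Let $\Theta_t=\log(g_t'(y)/g_t'(x))$, which increases with $t$, and let
$$H_t=\log\frac{g_t(y)-W_t}{g_t(x)-W_t}+(m_1-1)\log\frac{g_t(y)-O_t}{g_t(x)-O_t}.$$
The second logarithm lies between $0$ and the first. Hence $H_t\ge0$, and $H_t\to0$ by (4.2). Itô's formula shows that $H_t+(1-\kappa/4)\Theta_t$ is a local martingale; it is the usual imaginary geometry observable [MS16]. Being nonnegative, it is a supermartingale, so
$$(1-\kappa/4)\,\mathbb E[\Theta_\infty-\Theta_T\mid\mathcal F_T]\le H_T. \tag{4.3}$$

Let $X_t$ be the vector of all $\log Y_j(t)$, $\tilde g_t(x_j)$ and $\tilde g_t(y_j)$. By (4.1), for $s\in[x,y]$ the quantity $\log\tilde g_t'(s)$ changes after time $T$ by at most $\Theta_\infty-\Theta_T$. Hence $|X_\infty-X_T|\lesssim\Theta_\infty-\Theta_T$.

The process $(W-O)/\sqrt\kappa$ is a Bessel process of dimension $1+\beta m_1>1$, and $W,O$ are linear combinations of this process and $\mathcal B$. So for fixed $T$ the law of $(X_T,H_T)$ depends continuously on $\kappa$, $m_1$ and the configuration.

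Fix parameters with $\kappa<4$, and choose $T$ so that $H_T$ is small with high probability. The same then holds for all nearby parameters. By (4.3), $X_\infty-X_T$ is small in probability, uniformly over these parameters. Thus the law of $X_\infty$ is continuous in the parameters. Since $0\le\Phi_{N-1}\le1$, the claim follows from (2.2) by induction on $N$. ∎

### 4.3 Proof of Theorem 2.2

For $\kappa=4$ all valences are generic. For $\kappa<4$ we have just shown that $\Phi_N$ is continuous in the valences. So we may assume that the valences are generic.

*Step 1: the two integrals agree.* Fix all marked points except $y_1$, and let $y_1\to\infty$. The configurations remain $\delta$-regular for some $\delta$. In the coordinates of the standard string, the measure $\nu_1$ is fixed. Almost surely every point of the first cloud other than $x_1$ tends to infinity, so $K_{1k}\to E_k(x_1)^{m_1}$ by neutrality of the $k$-th cloud. Lemma 4.1 and dominated convergence give
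$$\lim_{y_1\to\infty}G_N=F_N(x_1,x_1).$$
By Proposition 3.4 (i), $G_N$ is a continuous function of the configuration modulo Möbius maps. Its value at the configuration with $y_1=\infty$ is therefore $F_N(x_1,x_1)$.

*Step 2: the martingale.* We prove $\Phi_N=G_N$ by induction. The case $N=1$ is trivial. Let $x_1=0$ and $y_1=\infty$, and define
$$M_t=\prod_{j=2}^NY_j(t)^{h(m_j)}\cdot F_N\big(W_t,O_t;\,g_t(x_2),\dots,g_t(y_2)\big).$$
The function $F_N$ is smooth in $(w,o)$, also across $w=o$, and it is $C^1$ in the other points. The drift in (2.1) is integrable, and $W_t=O_t$ only on a set of times of measure zero. By Itô's formula, (4.1) and Proposition 3.3, $M$ is a local martingale.

The configuration stays $\delta$-regular for a deterministic $\delta$. By Lemma 4.1, $M$ is bounded. Hence $F_N(0,0)=\mathbb E[M_\infty]$.

*Step 3: the terminal value.* The function $F_N$ is invariant under increasing affine maps, so we may replace $g_t$ by $\tilde g_t$. The marked points then converge, while by (4.2) the images of $W_t$ and $O_t$ tend to $-\infty$. By neutrality each factor $E_j$ tends to $1$ pointwise. Lemma 4.1 and dominated convergence give
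$$M_\infty=\prod_{j=2}^NY_j^{h(m_j)}\cdot G_{N-1}\big(\psi(x_2),\dots,\psi(y_2)\big).$$
By the induction hypothesis and (2.2), $\mathbb E[M_\infty]=\Phi_N$. Together with Step 1 this proves the theorem. ∎

## 5 Two Bands for Arbitrary Values of $\beta$

*Proof of Theorem 2.3 (ii).* For rational $\kappa$ and generic valences, this follows from Theorem 2.2 and Proposition 3.4 (ii), since $\Phi_2$ is real and the reversal preserves $r$. The general case follows from part (i). ∎

We use three facts about Jack series in $k$ variables, for real parameters with $c>\beta(k-1)$.

**(J1)** [Ka93, Y92] The function ${}_2F_1(a,b;c;\underline r)$ is the unique symmetric function, analytic at $0$ and equal to $1$ there, that satisfies for every $i$
$$r_i(1-r_i)\partial_i^2P+\big[c-\beta(k-1)-(a+b+1-\beta(k-1))r_i\big]\partial_iP+\beta\sum_{l\ne i}\frac{r_i(1-r_i)\partial_iP-r_l(1-r_l)\partial_lP}{r_i-r_l}=abP .$$

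**(J2)** [Y92, BO93] If $c-a-b>\beta(k-1)$, then
$$S_k(a,b;c):={}_2F_1(a,b;c;1,\dots,1)=\prod_{i=0}^{k-1}\frac{\Gamma(c-\beta i)\,\Gamma(c-a-b-\beta i)}{\Gamma(c-a-\beta i)\,\Gamma(c-b-\beta i)}.$$

**(J3)** [KS97] The monomial coefficients of $C_\pi$ are nonnegative.

From now on $a=1-\beta$ and $b=\beta n$, so that $b-a=\lambda(n)$.

### 5.1 Integer valences

Let $\beta$ be rational and $n>0$ generic. Take one cloud of valence $n$ with $x=0$ and $y=1$, and deform its string to the real string. For $w<0$ put $r=-w/(1-w)$. By neutrality, $E(w)=r^{\beta n/2}f(r)$, where
$$f(r)=\prod_v\big(1-(1-r)(1-v)\big)\prod_u\big(1+(1-r)(u-1)\big)^{-\beta}.$$
Theorem 2.2 becomes
$$\Phi_2(m,n;r)=r^{\beta mn/2}\int f(r)^m\,d\nu. \tag{5.1}$$

**Lemma 5.1.** *For $\underline r\in[0,1]^k$,*
$$P_k(\underline r):=\int\prod_{i=1}^kf(r_i)\,d\nu=\frac{{}_2F_1(a,b;\beta k+b;\underline r)}{S_k(a,b;\beta k+b)}.$$
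*Moreover $P_k=\sum_{\underline l\in\mathbb N_0^k}p_k(\underline l)\,\underline r^{\underline l}$, where*
$$\sum_{\underline l}|p_k(\underline l)|\le Ck^{\lambda(n)^2/(2\beta)}. \tag{5.2}$$
*The constant $C$ is locally uniform in $(\beta,n)\in[1,\infty)\times(0,\infty)$.*

*Proof.* The function $P_k$ is symmetric, analytic in the unit polydisc, and continuous on $[0,1]^k$. It equals $1$ at $(1,\dots,1)$.

Apply Proposition 3.3 to $\int\prod_iE(w_i)\,d\nu$, with $w=w_i$ and the other $w_l$ as points of exponent $1$. In the variables $r_i=(x-w_i)/(y-w_i)$, after multiplication by $\beta r_i/(2(1-r_i)^3)$, the operator is
$$r_i(1-r_i)\partial_i^2+\big[\beta+(\beta k-2)r_i\big]\partial_i+\beta\sum_{l\ne i}\frac{r_i(1-r_i)\partial_i-r_l(1-r_l)\partial_l}{r_i-r_l}-\beta h(n)\frac{1-r_i}{r_i}.$$
Conjugating by $\prod_ir_i^{\beta n/2}$ gives the system (J1) for $P_k$, with $c=\beta k+b$. So $P_k$ is a multiple of the stated series.

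For a partition with at most $k$ rows, the symbols $[\beta k]_\pi$, $[\beta k+b]_\pi$ and $[\beta k+2b]_\pi$ are positive. Comparing them factor by factor gives
$$[\beta k+b]_\pi^2\ge[\beta k]_\pi\,[\beta k+2b]_\pi .$$
By the Cauchy–Schwarz inequality,
$$\sum_\pi\frac{|[a]_\pi[b]_\pi|}{[\beta k+b]_\pi}\frac{C_\pi(1,\dots,1)}{|\pi|!}\le S_k(a,a;\beta k)^{1/2}\,S_k(b,b;\beta k+2b)^{1/2}. \tag{5.3}$$
Both sums on the right are finite by (J2). By (J3), the series therefore converges absolutely on $[0,1]^k$. Evaluating at $(1,\dots,1)$ fixes the multiple.

In each of the three products $S_k(a',b';\cdot)$ that occur, all Gamma functions have positive arguments. Listing the factors in reverse order, the $i$-th is $1+a'b'/(\beta i)+O(i^{-2})$. Hence $S_k(a',b';\cdot)\asymp k^{a'b'/\beta}$, locally uniformly in $(\beta,n)$. Dividing (5.3) by $S_k(a,b;\beta k+b)$ and using (J3) gives (5.2), with exponent $(a^2+b^2-2ab)/(2\beta)$. ∎

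### 5.2 Proof of Theorem 2.3 (iii)

First let $\beta$ be rational and $n$ generic. By Lemma 5.1 and (J2), $\int f(r)^k\,d\nu=a_k(n;r)$. Hence
$$\int(f(r)-1)^k\,d\nu=\Delta_k(n;r).$$

Choose $\varepsilon$ in Lemma 3.1 small. On the support of $\nu$, the function $f(r)$ is then a number in $(0,1]$ times a complex number close to $1$. It follows that $|f(r)-1|\le1$. Since $\sum_k|\binom mk|<\infty$ for $m>0$, we may insert the binomial series in (5.1). This proves (2.3) for all $m>0$.

Now let $n_0>0$ be non-generic. On a small circle around $n_0$, the functions $\int(f-1)^kd\nu$ are bounded uniformly in $k$. They are meromorphic inside the circle and bounded on the real axis near $n_0$, so they have no pole at $n_0$. By the maximum principle the uniform bound holds inside the circle. So (2.3) extends to $n_0$ by continuity.

The bound just used depends on $p$ and $q$. To pass to irrational $\beta$ we need one that does not. Since $f(1)=1$, we may expand $(f(r)-1)^k$ by setting each argument of $P_k$ equal to $r$ or $1$. This gives
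$$\Delta_k(n;r)=\sum_{\underline l}p_k(\underline l)\prod_{i=1}^k(r^{l_i}-1).$$
Each product has modulus at most one. So by (5.2),
$$|\Delta_k(n;r)|\le Ck^{\lambda(n)^2/(2\beta)},\qquad k\ge1 .$$

Each $\Delta_k(n;r)$ is continuous in $(\beta,n)$, by (5.3) and $r<1$. Hence this estimate holds for all real $\beta\ge1$ and $n>0$, with $C$ locally uniform. Since $|\binom mk|\lesssim k^{-m-1}$, the series (2.3) converges absolutely and locally uniformly in $(\beta,n)$ wherever $m>\lambda(n)^2/(2\beta)$. It is therefore continuous in $\beta$ there. It equals $\Phi_2$ for rational $\beta$, and $\Phi_2$ is continuous by part (i). The two agree for irrational $\beta$ as well. ∎

## Appendix A. Regularization at the Endpoint

*Proof of Lemma 3.1.* Parametrize $A$ and $B$ by arc length $\varrho$ from $y=1$. Both parametrizations are analytic, and their tangent directions at $y$ are different. Fix a small $\varrho_0<\varepsilon/2$, and call a variable *near* if $\varrho<\varrho_0$.

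Split the domain of integration according to which variables are near, and according to the order $\varrho_1<\dots<\varrho_k$ of their parameters. On each piece substitute
$$\varrho_l=\varrho_0\,\sigma_l\sigma_{l+1}\cdots\sigma_k,\qquad0<\sigma_l<1 .$$

Call a function a *unit* if it is analytic and bounded away from $0$ and $\infty$ whenever each $\sigma_l$ lies in $[0,1]$ or in the disc $|\sigma_l|\le1/2$. Consider the near variables with indices $l<l'$. If they lie on different contours, their difference is $\varrho_{l'}$ times a unit. If they lie on the same contour, it is $\varrho_{l'}(1-\sigma_l\cdots\sigma_{l'-1})$ times a unit, and this difference carries a positive exponent.

Consequently, on each piece the density in the new variables is
$$\prod_{l=1}^k\sigma_l^{e_l-1}\cdot\Psi. \tag{A.1}$$
Here $e_l$ is the degree (3.1) of the first $l$ near variables. For $\operatorname{Re}m>-1$, $\Psi$ is bounded by an integrable function of the variables that are not near, locally uniformly in $m$. This proves integrability in the window.

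The same argument gives the integrability used in Section 3. There, one exponent between two variables on the same contour may be lowered to a value greater than $-1$. This is harmless as long as the degrees keep positive real part, because $1-\sigma_l\cdots\sigma_{l'-1}\ge1-\sigma_l$.

The function $\Psi$ is holomorphic in $\sigma_l$ on $|\sigma_l|\le1/2$. Indeed, varying $\sigma_l$ in this disc rescales the first $l$ near parameters together and keeps those variables separated from all the others. The same holomorphy holds for $f\Psi$, since the near variables stay within distance $\varepsilon$ of $1$.

Split each $\sigma_l$-integral at $1/2$. On $[0,1/2]$ use the identity
$$\int_0^{1/2}\sigma^{e-1}\phi(\sigma)\,d\sigma=\frac1{\exp(2\pi\mathrm ie)-1}\oint_{|\sigma|=1/2}\sigma^{e-1}\phi(\sigma)\,d\sigma ,$$
where the circle starts at $1/2$. It holds for holomorphic $\phi$ when $\operatorname{Re}e>0$ and $e\notin\mathbb Z$.

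After these replacements every $|\sigma_l|\ge1/2$, so (A.1) defines a finite complex measure for all $\operatorname{Re}m>-1$. Each $e_l$ is a non-constant affine function of $m$, because $d\ne0$ in (3.1). The denominators therefore vanish only on a discrete set. Summing over the pieces gives $\mu_m^\varepsilon$. ∎
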